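\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Prb}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Z}{\mathbb{Z}}

\title{Asymptotically Tight Bounds for Avoidance Couplings via Bounding Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An avoidance coupling runs several simple random walks, moving in turn, so that no two of them ever meet.
The problem of determining the largest number of walkers on the complete graph $K_n$ goes back to [Angel, Holroyd, Martin, Wilson, and Winkler, ECP'13].
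This number is at least $\lceil n/4\rceil$ by [Feldheim, CPC'17] and at most $\lceil n-\log n\rceil$ by [Bates and Sauermann, CPC'19].

We show that it is $(1-o(1))n$, by constructing a coupling of $n-O(\sqrt n\log^2 n)$ walkers, with or without loops.
If the walkers must be safe under every order of moves, we show that the answer on $K_n$ is $(1/2-o(1))n$.
The construction adapts the list-based design of grand couplings that Ding, Liu, Yin, and Zhou developed for coupling from the past.
\end{abstract}

\maketitle

\section{Introduction}

Most couplings of Markov chains are designed to bring trajectories together. An avoidance coupling is designed to keep them apart.
Consider $k$ walkers on the complete graph $K_n$. In each round the walkers $1,\dots,k$ move one after another, and $X_w(t)$ denotes the position of walker $w$ after round $t$.
The family $(X_w(t))_{w\in[k],\,t\ge0}$ is an \emph{avoidance coupling} if each sequence $(X_w(t))_{t\ge0}$, viewed on its own, is a simple random walk, and almost surely
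\begin{equation}\label{eq:avoid}
X_w(t)\ne X_{w'}(t)\quad\text{and}\quad X_w(t+1)\ne X_{w'}(t)\qquad\text{for all } w<w' \text{ and } t\ge 0.
\end{equation}
Let $A(n)$ be the largest $k$ for which such a coupling exists.
Let $A^*(n)$ be the same quantity for the looped complete graph $K_n^*$, where every step is uniform on all $n$ vertices.

\subsection{The size of avoidance couplings}

Avoidance couplings were introduced by Angel, Holroyd, Martin, Wilson, and Winkler~\cite{AHMWW}.
They coupled $\Omega(n/\log n)$ walkers on $K_n$ and about $n/4$ walkers on $K_n^*$, and they left the maximum open.
Feldheim~\cite{Fel} proved that $A(n)$ is monotone in $n$ and deduced $A(n)\ge\lceil n/4\rceil$.
Bates and Sauermann~\cite{BS} improved the upper bound from $n-2$ to $\lceil n-\log n\rceil$.
To our knowledge these are the best previous bounds. They leave the first-order behavior undetermined:
\begin{center}
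\emph{Must a constant fraction of the vertices stay empty in every avoidance coupling?}
\end{center}

The difficulty is that each walk must have exactly the right law for all time.
In a crowded graph a walker has few vacant vertices to choose from, yet its next position must be uniform on the other $n-1$ vertices whatever its past has been.

\subsection{Bounding lists}

A bounding chain~\cite{Hub} tracks, for each variable of a Markov chain, a list of the values it may take under a grand coupling.
In their work on perfect sampling of $q$-colorings, Ding, Liu, Yin, and Zhou~\cite{DLYZ} treat the choice of these lists as a design problem with two stages.
The \emph{generating stage} produces a short list from a random seed, before the forbidden values are known.
The \emph{decoding stage} selects an element of the list that is not forbidden.
They show that exactness of the output law amounts to a system of linear constraints, and they meet these constraints with a tuned acceptance probability.

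In coupling from the past, lists that shrink to singletons certify coalescence.
We use the same two stages for the opposite purpose: lists that stay disjoint certify avoidance.

\subsection{Our results}

The answer to the question above is no.

\begin{theorem}[Walkers moving in turn]\label{thm:main}
There is an absolute constant $C$ such that, for all $n\ge2$,
\[
A^*(n)\ \ge\ A(n)\ \ge\ n-C\sqrt n\,\log^2 n .
\]
In particular, both $A(n)$ and $A^*(n)$ equal $(1-o(1))n$.
\end{theorem}

Watching a single vertex of $K_n^*$ leads to a related problem studied in~\cite{AHMWW,BS}.
Let $p_k$ be the supremum of those $p$ for which $k$ i.i.d.\ Bernoulli$(p)$ sequences $\xi_1,\dots,\xi_k$ can be coupled so that $\xi_w(t)\xi_{w'}(t)=\xi_w(t+1)\xi_{w'}(t)=0$ for all $w<w'$ and all $t$.
Clearly $p_k\le1/k$. Theorem~\ref{thm:main}, applied with $n=k+O(\sqrt k\log^2k)$, gives the matching bound.

\begin{corollary}[Bernoulli walkers]
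We have $p_k=\bigl(1-O(k^{-1/2}\log^2k)\bigr)/k$.
\end{corollary}

Call an avoidance coupling \emph{order-free} if~\eqref{eq:avoid} holds for all $w\ne w'$. The walkers may then move in any order in each round.

\begin{theorem}[Walkers moving in any order]\label{thm:free}
The largest number of walkers in an order-free avoidance coupling on $K_n$ is at most $n/2$ and at least $n/2-O(\sqrt n\log^2n)$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} settles the leading term only. Together with~\cite{BS}, it places $n-A(n)$ between orders $\log n$ and $\sqrt n\log^2n$.
Our coupling uses hidden randomness, and we do not claim that the joint positions form a Markov chain.
\end{remark}

\subsection{Overview of conceptual and technical contributions}

We split the vertices into $m$ \emph{packets} of $N$ \emph{cells}, and the walkers into $L$ \emph{groups} of $m$ members. All three parameters have order $\sqrt n$.
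In every round each group sends one member to each packet.
It remains to assign cells inside one packet while leaving only $N-L=O(\log^2n)$ of them empty.

\medskip\noindent\textbf{Lists that forget at different speeds.}
A cell determined by seeds newer than a walker's last visit to the packet is independent of everything that walker has seen.
We therefore need lists that are renewed between visits, and renewal costs empty cells.
The key count is that only about $2^j$ groups per round return to a packet after about $2^j$ rounds.
We serve them from a list of about $2^j$ cells that is renewed at the rate of one cell per round.
Thus $O(\log n)$ lists suffice, and each of them changes by only $O(\log n)$ cells per round.

\medskip\noindent\textbf{Decoding against a hidden forbidden value.}
A walker may return after one or two rounds, which is too soon for renewal.
Such visits are served from a fresh list of two cells.
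The walker must avoid the cell chosen from the previous list of two, which it may not have seen.
An acceptance rule in the style of~\cite{DLYZ} makes its law exactly uniform.

\subsection{Related work}

Product decompositions of the vertex set already appear in~\cite{AHMWW}, where both factors carry avoidance couplings.
Here neither factor does: group members follow translates of one walk on the packets, and the cell sequences inside a packet are not random walks.
Our dyadic scales are suggested by the harmonic sum over return times behind the upper bound of~\cite{BS}.
Using exact independence at a distance together with a hard local constraint is in the spirit of finitely dependent colorings~\cite{HL}.
Avoidance couplings on other graphs are studied in~\cite{BP}.

Bounding chains for colorings were developed in~\cite{Hub,BC,JSS,DLYZ}.
We take the generating and decoding stages and the acceptance rule from~\cite{DLYZ}, but none of its theorems is needed below.

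\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. All walks start from the uniform distribution. This loses nothing, since the vertices can be relabeled by a uniformly random permutation.

\subsection{Two reductions}

Part~(a) of the next lemma is from~\cite{AHMWW}, and part~(b) is from~\cite{Fel}. We include the short proofs.

\begin{lemma}\label{lem:reduce}
Suppose that $k$ walkers have an avoidance coupling on $K_n$, where $n\ge2$. Then they also have one
\textup{(a)} on $K_n^*$, and \textup{(b)} on $K_{n+1}$.
In \textup{(b)}, the order-free property is preserved.
\end{lemma}

\begin{proof}
(a) In each round, let all walkers pause together with probability $1/n$, and otherwise perform the next round of the given coupling.
Every step is then uniform on $[n]$, and~\eqref{eq:avoid} is preserved.

(b) Let $X$ be the given coupling. Independently, let $\phi_0$ be a uniform permutation of $[n+1]$ and let $a_1,a_2,\dots$ be i.i.d.\ uniform on $[n]$.
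Let $\phi_{t+1}$ be $\phi_t$ with its values at $a_{t+1}$ and $n+1$ exchanged, and put $X'_w(t)=\phi_t(X_w(t))$.
Then $X'_w(t+1)$ is $\phi_t(X_w(t+1))$ or $\phi_t(n+1)$, so each inequality in~\eqref{eq:avoid} passes from $X$ to $X'$.
Condition on $\phi_0,\dots,\phi_t$ and $X_w(0),\dots,X_w(t)$.
The next position is $\phi_t(n+1)$ with probability $1/n$.
For each $x\in[n]\setminus\{X_w(t)\}$, it is $\phi_t(x)$ with probability $\frac1{n-1}(1-\frac1n)=\frac1n$.
\end{proof}

\subsection{Packets and cells}

Let $n=mN$ with $m,N\ge2$, and identify the vertices of $K_n$ with pairs in $\Z_m\times[N]$. The first coordinate is the packet and the second is the cell.
The \emph{packet chain} is the Markov chain on $\Z_m$ that starts uniformly, stays put with probability $\frac{N-1}{n-1}$, and moves to each other packet with probability $\frac N{n-1}$.

\begin{lemma}\label{lem:product}
Let $Y$ be a packet chain that is determined by a random object $\mathcal S$.
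Suppose that, given $\mathcal S$ and $V(0),\dots,V(t-1)$, the cell $V(t)$ is
\begin{itemize}
\item uniform on $[N]$, if $t=0$ or $Y(t)\ne Y(t-1)$;
\item uniform on $[N]\setminus\{V(t-1)\}$, otherwise.
\end{itemize}
Then $(Y(t),V(t))_{t\ge0}$ is a simple random walk on $K_n$.
\end{lemma}

\begin{proof}
The conditional law of $V(0),\dots,V(t)$ given $\mathcal S$ depends only on $Y(0),\dots,Y(t)$.
Hence the probability of a path is $1/n$ times one factor per step.
This factor is $\frac N{n-1}\cdot\frac1N$ for a step between packets and $\frac{N-1}{n-1}\cdot\frac1{N-1}$ for a step to another cell of the same packet.
\end{proof}

\section{Decoding from Bounding Lists}

This section gives two decoding rules. Each accepts a candidate with a probability chosen to cancel the bias caused by a hidden variable.

\subsection{A list of size two}

\begin{problem}[Decoding against a hidden forbidden value]\label{prob:decode}
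Let $F$ have a known law $\pi$ on $[N]$, and let $\Lambda$ be an independent uniform two-element subset of $[N]$.
Find a randomized rule that, given $F$ and $\Lambda$, outputs an element of $\Lambda\setminus\{F\}$ whose unconditional law is uniform on $[N]$.
\end{problem}

\begin{lemma}[Feasibility of decoding]\label{lem:decode}
Problem~\ref{prob:decode} has a solution if and only if $\pi(c)\le1/2$ for every $c\in[N]$.
\end{lemma}

\begin{proof}
\emph{Necessity.} The output can be $c$ only if $c\in\Lambda$ and $F\ne c$. Hence $\frac1N\le\frac2N(1-\pi(c))$.

\emph{Sufficiency.} Let $\Lambda=\{a,b\}$. If $F\in\Lambda$, output the other element. Otherwise output $a$ and $b$ with the respective probabilities
\[
\frac{1/2-\pi(b)}{1-\pi(a)-\pi(b)}\qquad\text{and}\qquad\frac{1/2-\pi(a)}{1-\pi(a)-\pi(b)} .
\]
If the denominator vanishes, this case has probability zero.
Given $\Lambda=\{a,b\}$, the output is $a$ with probability $\pi(b)+(1/2-\pi(b))=1/2$.
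It is therefore a uniform element of a uniform pair.
\end{proof}

\begin{remark}\label{rem:known}
If the target law is instead uniform on $[N]\setminus\{F\}$ given $F$, then by symmetry a uniform element of $\Lambda\setminus\{F\}$ works.
This is the permutation coupling of~\cite{Hub} with one forbidden color.
\end{remark}

\subsection{Sharing one list among many groups}

Only one group at a time will be allowed to use the list of size two.
The next lemma arranges this. It is a low-density Bernoulli avoidance coupling of the kind considered in~\cite{AHMWW}, with some extra spacing.

\begin{lemma}[Separated marks]\label{lem:marks}
For each of $L$ groups, one can \emph{mark} a random set of rounds $t\ge0$ so that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for each group, the rounds are marked independently with probability $1/(8L)$;
\item rounds marked for different groups differ by at least $3$.
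\end{enumerate}
\end{lemma}

\begin{proof}
Divide time into blocks $\{2b,2b+1\}$, $b\ge0$.
Run a Markov chain $(O_b)$ whose states are the groups and an idle state $\bot$, with $O_{-1}=\bot$.
From any state it moves to $\bot$ with probability $1/2$. Otherwise it moves from $\bot$ to a uniform group, or stays at its current group.

We first \emph{activate} blocks. Let $\pi_i(b)$ be the conditional probability that $O_b=i$, given which earlier blocks were activated for group $i$.
If $O_b=i$, activate block $b$ for $i$ with probability $1/(4L\pi_i(b))$, using a fresh coin. If $O_b\ne i$, do not activate it for $i$.

We check by induction that $\pi_i(b)\ge1/(4L)$. We have $\pi_i(0)=1/(2L)$.
If block $b-1$ was activated for $i$, then $O_{b-1}=i$, so $\pi_i(b)=1/2$.
Suppose that it was not. Given the activations for $i$ before block $b-1$, the event $O_{b-1}=\bot$ has probability $1/2$.
This event implies that block $b-1$ is not activated, so the additional conditioning can only raise its probability.
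Hence $\pi_i(b)\ge\frac12\cdot\frac1{2L}$.

The rule is thus well defined, and for each group the blocks are activated independently with probability $1/(4L)$.
Two independent Bernoulli$(1/(8L))$ bits are not both zero with probability at most $1/(4L)$.
So we may mark rounds inside activated blocks only, independently across blocks, in such a way that (a) holds.
The chain never moves directly from one group to another, so blocks activated for different groups are neither equal nor adjacent. This gives (b).
\end{proof}

\section{Design of Bounding Lists}\label{sec:lists}

We now describe the generating stage inside one packet. Nothing in this section depends on the positions of the walkers.

Fix $h\ge1$ and put $L=2^h$. For each \emph{level} $j\in\{0,\dots,h\}$ define
\[
L_j=\max\{1,2^{j-1}\},\qquad D_j=2j+7,\qquad M_j=L_j+2D_j,\qquad N_j=N_{j-1}+M_j+D_j,
\]
where $N_{-1}=4$. Level $j$ will serve at most $L_j$ groups per round, and $\sum_jL_j=L$. Summing the recursion gives
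\begin{equation}\label{eq:Nj}
N_j=2^j+4+3(j+1)(j+7)\le28\cdot2^j .
\end{equation}
The packet has $N=N_h$ cells.

\subsection{Seeds}

We use the following independent seeds, for all $t,e\in\Z$ and $0\le j\le h$. Each has a \emph{date}, which serves only to track dependencies.
\begin{itemize}
\item A uniform two-element set $\Lambda(t)\subseteq[N]$ and a uniform number $\zeta(t)\in[0,1]$, both dated $t-1$.
\item A uniform ordered list $\rho_{j,e}$ of $N_j$ distinct cells, dated $(e-1)N_j$.
\end{itemize}

Write $t=eN_j+s$ with $0\le s<N_j$.
The \emph{priority list} $\sigma_j(t)$ consists of the first $s$ entries of $\rho_{j,e+1}$, followed by the entries of $\rho_{j,e}$ that are not among them, cut off at length $N_j$.
For $s=N_j$ the same recipe would give $\rho_{j,e+1}$, which is $\sigma_j((e+1)N_j)$.
Hence, for every $t$, the list $\sigma_j(t+1)$ arises from $\sigma_j(t)$ by inserting one cell and deleting either the old copy of that cell or the last entry.
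We call the inserted cell $y_j(t+1)$. All other cells keep their relative order.

\subsection{Nested lists}

Let $\sigma$ be a list of distinct cells and let $U$ be a set with $|U|\le|\sigma|$.
Define $\mathrm{Ext}(U,\sigma)$ as the union of $U$ with the shortest prefix of $\sigma$ that brings its size to $|\sigma|$. Put
\[
U_{-1}(t)=\Lambda(t)\cup\Lambda(t+1),\qquad U_j(t)=\mathrm{Ext}\bigl(U_{j-1}(t),\sigma_j(t)\bigr)\quad(0\le j\le h).
\]
The \emph{bounding lists} of round $t$ are the pairwise disjoint sets
\[
\mathcal L_{-1}(t)=U_{-1}(t),\qquad \mathcal L_j(t)=U_j(t)\setminus U_{j-1}(t)\quad(0\le j\le h).
\]
For $j\ge0$, every cell of $\mathcal L_j(t)$ appears in $\sigma_j(t)$, and $|\mathcal L_j(t)|\ge M_j+D_j$.

\begin{lemma}[Slow variation]\label{lem:slow}
If $|t-t'|=1$, then $|\mathcal L_j(t)\setminus\mathcal L_j(t')|\le2j+5$ for $0\le j\le h$.
\end{lemma}

\begin{proof}
Write $d(U,U')=\max\{|U\setminus U'|,|U'\setminus U|\}$. This is a metric. For sets of equal size, the two differences are equally large.

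First, $d(\mathrm{Ext}(U,\sigma),\mathrm{Ext}(U',\sigma))\le d(U,U')$.
Indeed, by symmetry we may assume that the prefix used for $U$ is no longer than the one used for $U'$.
Then $\mathrm{Ext}(U,\sigma)\setminus\mathrm{Ext}(U',\sigma)\subseteq U\setminus U'$.

Second, $d(\mathrm{Ext}(U,\sigma_j(t)),\mathrm{Ext}(U,\sigma_j(t+1)))\le1$.
To see this, let $y=y_j(t+1)$, and let $\tau$ be $\sigma_j(t)$ with $y$ removed if present.
Each of the two sets is the union of $U$, a prefix of $\tau$, and possibly $\{y\}$.
So one of the two differences is contained in $\{y\}$.

Since $d(U_{-1}(t),U_{-1}(t'))\le2$, induction on $j$ gives $d(U_j(t),U_j(t'))\le j+3$.
A cell of $\mathcal L_j(t)\setminus\mathcal L_j(t')$ lies in $U_j(t)\setminus U_j(t')$ or in $U_{j-1}(t')\setminus U_{j-1}(t)$. There are at most $(j+3)+(j+2)$ such cells.
\end{proof}

\subsection{Offers}

The \emph{stable} cells of level $j\ge0$ in round $t$ form the set
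\[
B_j(t)=\bigl(\mathcal L_j(t-1)\cap\mathcal L_j(t)\bigr)\setminus\{y_j(t)\}.
\]
Both $B_j(t)$ and $B_j(t+1)$ are subsets of $\mathcal L_j(t)$, and Lemma~\ref{lem:slow} gives
\begin{equation}\label{eq:stable}
|\mathcal L_j(t)\setminus B_j(t)|<D_j,\qquad|\mathcal L_j(t)\setminus B_j(t+1)|<D_j .
\end{equation}
In particular $|B_j(t)|\ge M_j$. Give the cells of $B_j(t)$ the indices $0,1,2,\dots$ in the order of $\sigma_j(t)$.

\begin{definition}[Offer]
For a \emph{position} $x\in\{0,\dots,L_j-1\}$, the \emph{offer} $c_j(x,t)$ is the cell of $B_j(t)$ with index $(x-D_jt)\bmod M_j$.
\end{definition}

\begin{lemma}[Properties of offers]\label{lem:offers}
For every level $j\ge0$ and every round $t$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(\textbf{Distinctness})} The offers $c_j(x,t)$ are distinct cells of $\mathcal L_j(t-1)\cap\mathcal L_j(t)$.
\item \textup{(\textbf{Forward passing})} If $c_j(x',t+1)=c_j(x,t)$, then $x'>x$.
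\item \textup{(\textbf{Renewal})} Each $c_j(x,t)$ is uniform on $[N]$ and is a function of the seeds dated in $[t-2N_j,\,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $L_j\le M_j$.

For (b), let $c$ be the common cell, and let $r$ be the number of cells of $\mathcal L_j(t)$ that precede $c$ in $\sigma_j(t)$.
Since $y_j(t+1)\notin B_j(t+1)$, the lists $\sigma_j(t)$ and $\sigma_j(t+1)$ order $B_j(t+1)$ in the same way.
By~\eqref{eq:stable}, the indices of $c$ in $B_j(t)$ and in $B_j(t+1)$ both lie in $(r-D_j,r]$. Therefore
\begin{equation}\label{eq:shift}
x'-x\equiv D_j+\delta\pmod{M_j}\qquad\text{for some integer }\delta\text{ with }|\delta|<D_j .
\end{equation}
We have $|x'-x|<L_j$ and $0<D_j+\delta<2D_j$, so the two sides of~\eqref{eq:shift} differ by less than $M_j$.
They are therefore equal, and $x'>x$.

For (c), the offer is determined by $\Lambda(t-1),\Lambda(t),\Lambda(t+1)$ and by the seeds used in $\sigma_\ell(t-1)$ and $\sigma_\ell(t)$ for $\ell\le j$.
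The two seeds used in $\sigma_\ell(s)$ are dated in $(s-2N_\ell,s]$. This gives the stated range of dates.
Finally, applying one permutation of $[N]$ to all of these seeds applies the same permutation to the offer, and it leaves the joint law of the seeds unchanged.
Hence the offer is uniform.
\end{proof}

\section{Avoidance Coupling of $n-o(n)$ Walkers}

We keep the parameters of Section~\ref{sec:lists}, take any $m\ge448L$, and put $n=mN$. We construct an avoidance coupling of $Lm$ walkers on $K_n$.

\subsection{Construction overview}

The walkers are the pairs $(i,a)$, where $i\in\{0,\dots,L-1\}$ is the group and $a\in\Z_m$.
The groups move in increasing order, and the members of a group move in any fixed order.
Phase~I produces a packet chain $Y_i$ for each group.
Phase~II produces, in each packet $P$, a cell $V_i^P(t)$ for each group and round.
The position of walker $(i,a)$ after round $t$ is
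\[
\bigl(P,\,V_i^P(t)\bigr),\qquad\text{where }P=Y_i(t)+a .
\]

\subsection{Phase I: Scheduling the packets}

Let $\omega(0),\omega(1),\dots$ be i.i.d.\ uniform on $\{0,\dots,L-1\}$.
In round $t$, group $i$ has level $0$ if $(i+\omega(t))\bmod L$ is zero. It has level $j\ge1$ if this residue is an odd multiple of $2^{h-j}$.
The levels of a fixed group are thus i.i.d., and level $j$ has probability $L_j/L$.

A group $i$ at level $j$ is given the position $\lfloor iL_j/L\rfloor$.
In each round the groups at level $j$ form one residue class modulo $L/L_j$, so their positions are distinct.

\begin{lemma}[Schedule]\label{lem:schedule}
Jointly with the levels, one can construct packet chains $Y_0,\dots,Y_{L-1}$ and pairwise disjoint sets of rounds $T_0,\dots,T_{L-1}$ such that, almost surely, for all $i$ and all $0\le s<t$ with $Y_i(s)=Y_i(t)$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $t-s\le2$, then $s,t\in T_i$;
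\item if $t\notin T_i$ and group $i$ has level $j$ in round $t$, then $t-s>2N_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the marks of Lemma~\ref{lem:marks}, independently of the levels.
Let $T_i$ be the union of the sets $\{t-2,t-1,t\}$ over the rounds $t$ marked for $i$. These sets are disjoint by Lemma~\ref{lem:marks}(b).

Fix $i$. The \emph{class} of round $t$ is $-1$ if $t$ is marked for $i$, and otherwise it is the level of $i$. The classes are i.i.d.
Split $[0,1]$ into consecutive intervals for the classes $-1,0,\dots,h$, with lengths equal to their probabilities.
Let $W(t)$ be a fresh uniform point of the interval for the class of round $t$. Then the $W(t)$ are i.i.d.\ uniform on $[0,1]$.
A round is marked with probability $1/(8L)$, and for $j\ge1$ its level is below $j$ with probability $2^{j-1}/L$.
Hence the interval of each class $j\ge0$ starts at or after $2^j/(8L)$.

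Let $R(t)$ be the least $r\in[m]$ with $W(t)\le\frac{rN-1}{n-1}$.
It equals $1$ with probability $\frac{N-1}{n-1}$, and it takes each other value with probability $\frac N{n-1}$.
Keep the packets in a list whose initial order is independent and uniform, and let $Y_i(0)$ be its first entry.
In round $t\ge1$, move the $R(t)$-th entry to the front and call it $Y_i(t)$. Then $Y_i$ is a packet chain.

If $Y_i(s)=Y_i(t)$, then fewer than $t-s$ packets have been moved ahead of this one before round $t$, so $R(t)\le t-s$.
On the other hand, $\frac{rN-1}{n-1}\le\frac rm$ for $r\le m$.
So if round $t$ has class $j\ge0$, then almost surely
\[
R(t)\ \ge\ mW(t)\ >\ \frac{2^jm}{8L}\ \ge\ 56\cdot2^j\ \ge\ 2N_j,
\]
by~\eqref{eq:Nj}. A round outside $T_i$ is unmarked, which proves (b).
If $t-s\le2$, then $R(t)\le2$, so round $t$ is marked, which proves (a).
\end{proof}

The \emph{schedule} $\mathcal S$ consists of all the levels, the chains $Y_i$, and the sets $T_i$.

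\subsection{Phase II: Assigning the cells}

Throughout this subsection we condition on $\mathcal S$.
Each packet receives its own independent copy of the seeds of Section~\ref{sec:lists}.
We describe the assignment in one packet and drop the superscript $P$.

Group $i$ sends the same member to this packet in rounds $s$ and $t$ exactly when $Y_i(s)=Y_i(t)$.
The earlier cells of the member arriving in round $t$ therefore form the tuple
\[
H_i(t)=\bigl(V_i(s):0\le s<t,\ Y_i(s)=Y_i(t)\bigr).
\]
We say that group $i$ \emph{stays} in round $t$ if $t\ge1$ and $Y_i(t)=Y_i(t-1)$.

We also maintain a \emph{reserved cell} $S(t)\in\Lambda(t)$, whose selection uses $\zeta(t)$ as its only extra randomness.
Let $S(-1)$ be a uniform element of $\Lambda(-1)$. For $t=0,1,2,\dots$ proceed as follows.
\begin{enumerate}[label=\textup{\arabic*.}]
\item Suppose that $t\in T_i$ for a group $i$ that does not stay in round $t$.
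Let $\pi$ be the conditional law of $S(t-1)$ given the realized value of $H_i(t)$.
Choose $S(t)$ by the rule of Lemma~\ref{lem:decode}, with $F=S(t-1)$ and $\Lambda=\Lambda(t)$.
\item In every other case, choose $S(t)$ uniformly from $\Lambda(t)\setminus\{S(t-1)\}$.
\item For each group $i$, put $V_i(t)=S(t)$ if $t\in T_i$.
Otherwise put $V_i(t)=c_j(x,t)$, where $j$ and $x$ are the level and position of group $i$ in round $t$.
\end{enumerate}

\begin{lemma}[Exact marginals]\label{lem:marginal}
The procedure is well defined.
Given $H_i(t)$, the cell $V_i(t)$ is uniform on $[N]\setminus\{V_i(t-1)\}$ if group $i$ stays in round $t$, and uniform on $[N]$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $t$ and also prove that
\begin{equation}\label{eq:dates}
S(t)\text{ is a function of the seeds dated at most }t-1 .
\end{equation}
This holds for $t=-1$. By the induction hypothesis and Lemma~\ref{lem:offers}(c), a cell assigned in a round $s<t$ is a function of the seeds dated at most $s$.

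\emph{Case 1: $t\notin T_i$.}
Let $j$ be the level of group $i$.
By Lemma~\ref{lem:schedule}(b), $H_i(t)$ is a function of the seeds dated before $t-2N_j$.
By Lemma~\ref{lem:offers}(c), $V_i(t)$ is uniform and independent of those seeds.

\emph{Case 2: $t\in T_i$ and group $i$ stays.}
By Lemma~\ref{lem:schedule}(a), every entry of $H_i(t)$ is a reserved cell $S(s)$ with $s\le t-1$ or an offer from a round $s\le t-3$. Moreover $V_i(t-1)=S(t-1)$.
So $H_i(t)$ contains $S(t-1)$ and is a function of the seeds dated at most $t-2$.
It is thus independent of $(\Lambda(t),\zeta(t))$, and Remark~\ref{rem:known} applies.

\emph{Case 3: $t\in T_i$ and group $i$ does not stay.}
Now every entry of $H_i(t)$ is a reserved cell $S(s)$ with $s\le t-2$ or an offer from a round $s\le t-3$.
So $H_i(t)$ is a function of the seeds dated at most $t-3$, and it is independent of $\Lambda(t-1)$. For every cell $c$,
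\[
\pi(c)\ \le\ \Prb{c\in\Lambda(t-1)\mid H_i(t)}\ =\ \frac2N\ \le\ \frac12 .
\]
Step~1 is therefore well defined.
The pair $(H_i(t),S(t-1))$ is a function of the seeds dated at most $t-2$, so it is independent of $(\Lambda(t),\zeta(t))$.
Lemma~\ref{lem:decode}, applied conditionally on $H_i(t)$, shows that $V_i(t)=S(t)$ is uniform.

Finally, $S(t)$ is computed from $S(t-1)$, $\Lambda(t)$, $\zeta(t)$ and, in Step~1, the tuple $H_i(t)$ of Case~3. This proves~\eqref{eq:dates}.
\end{proof}

\begin{lemma}[No collisions]\label{lem:collision}
For all $t\ge0$, we have $V_i(t)\ne V_{i'}(t)$ when $i\ne i'$, and $V_i(t+1)\ne V_{i'}(t)$ when $i\le i'$.
\end{lemma}

\begin{proof}
Say that the reserved cell has \emph{type} $-1$ and that an offer of level $j$ has type $j$.
A cell of type $j$ assigned in round $s$ lies in $\mathcal L_j(s-1)\cap\mathcal L_j(s)$.
For $j\ge0$ this is Lemma~\ref{lem:offers}(a), and for $j=-1$ it holds because $S(s)\in\Lambda(s)$.
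So a cell of type $j$ assigned in round $t$ or $t+1$ lies in $\mathcal L_j(t)$.
The bounding lists of round $t$ are disjoint, so it suffices to compare cells of the same type.

Type $-1$ is used by at most one group per round, and $S(t+1)\ne S(t)$.

For type $j\ge0$, the groups served in one round have distinct positions and hence distinct cells.
Suppose that $V_i(t+1)=V_{i'}(t)$, where both cells have type $j$.
Then Lemma~\ref{lem:offers}(b) gives $\lfloor iL_j/L\rfloor>\lfloor i'L_j/L\rfloor$, and so $i>i'$.
\end{proof}

\subsection{Wrapping up}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the construction above on $K_{mN}$.
The packet sequence $Y_i+a$ of walker $(i,a)$ is a packet chain determined by $\mathcal S$.
Given $\mathcal S$, different packets evolve independently.
So Lemma~\ref{lem:marginal} remains valid when we also condition on the walker's earlier cells in other packets.
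By Lemma~\ref{lem:product}, each walker performs a simple random walk.

Two walkers that share a packet after the same round belong to different groups.
If one walker moves before another, then its group number is no larger.
Hence Lemma~\ref{lem:collision} implies~\eqref{eq:avoid}, and $A(mN)\ge mL$ whenever $m\ge448L$.

Now let $n$ be any large integer. Choose the largest $h$ with $448LN\le n$, and put $m=\lfloor n/N\rfloor\ge448L$.
Since $L\le N\le28L$ for every $h$, both $L$ and $N$ are $\Theta(\sqrt n)$.
By Lemma~\ref{lem:reduce}, $A^*(n)\ge A(n)\ge A(mN)\ge mL$. By~\eqref{eq:Nj},
\[
n-mL=(n-mN)+m(N-L)\le N+\frac nN\cdot O(h^2)=O(\sqrt n\log^2n).
\]
The remaining values of $n$ are covered by enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
In an order-free coupling of $k$ walkers on $K_n$, the $2k$ positions in two consecutive rounds are distinct. Hence $k\le n/2$.

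For the lower bound, redefine $M_j=2L_j+2D_j$, and let $c_j(x,t)$ be the stable cell with index $(x-(L_j+D_j)t)\bmod M_j$.
The recursion for $N_j$ now gives $N_j=2^{j+1}+4+3(j+1)(j+7)$, which is still at most $28\cdot2^j$.
Congruence~\eqref{eq:shift} becomes
\[
x'-x\equiv L_j+D_j+\delta\pmod{M_j},\qquad|\delta|<D_j .
\]
This is impossible, because the right side minus the left side lies strictly between $0$ and $M_j$.
So no cell is offered at the same level in two consecutive rounds.
All other arguments are unchanged, and Lemma~\ref{lem:collision} now gives $V_i(t+1)\ne V_{i'}(t)$ for all $i$ and $i'$.
The coupling is therefore order-free.
Since $N=2L+O(h^2)$, the same choice of $h$ and $m$, together with Lemma~\ref{lem:reduce}(b), yields $n/2-O(\sqrt n\log^2n)$ walkers.
\end{proof}

\section{Conclusion}

Simple random walks on the complete graph can occupy all but a vanishing fraction of the vertices without ever colliding.
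In our construction, disjoint bounding lists rule out collisions, while fresh seeds and an explicit decoding rule give each walker its exact law.

The order of $n-A(n)$ remains open.
Our method leaves at least one empty cell in every packet and uses at least as many packets as groups, so it cannot leave fewer than order $\sqrt n$ vertices empty.
We do not know whether a polylogarithmic number suffices, as the bound of~\cite{BS} would allow.
We also do not know whether $(1-o(1))n$ walkers admit a Markovian avoidance coupling.

\begin{thebibliography}{99}

\bibitem{AHMWW}
O.~Angel, A.~E. Holroyd, J.~Martin, D.~B. Wilson, and P.~Winkler.
Avoidance coupling.
\emph{Electronic Communications in Probability}, 18, no.~58, 2013.

\bibitem{BP}
E.~Bates and M.~Podder.
Avoidance couplings on non-complete graphs.
\emph{Random Structures \& Algorithms}, 59, 2021.

\bibitem{BS}
E.~Bates and L.~Sauermann.
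An upper bound on the size of avoidance couplings.
\emph{Combinatorics, Probability and Computing}, 28, 2019.

\bibitem{BC}
S.~Bhandari and S.~Chakraborty.
Improved bounds for perfect sampling of $k$-colorings in graphs.
In \emph{STOC}, 2020.

\bibitem{DLYZ}
T.~Ding, H.~Liu, Y.~Yin, and C.~Zhou.
Tight bounds for sampling $q$-colorings via coupling from the past.
arXiv preprint, November 2025.

\bibitem{Fel}
O.~N. Feldheim.
Monotonicity of avoidance coupling on $K_N$.
\emph{Combinatorics, Probability and Computing}, 26, 2017.

\bibitem{HL}
A.~E. Holroyd and T.~M. Liggett.
Finitely dependent coloring.
\emph{Forum of Mathematics, Pi}, 4, 2016.

\bibitem{Hub}
M.~Huber.
Exact sampling and approximate counting techniques.
In \emph{STOC}, 1998.

\bibitem{JSS}
V.~Jain, A.~Sah, and M.~Sawhney.
Perfectly sampling $k\ge(8/3+o(1))\Delta$-colorings in graphs.
In \emph{STOC}, 2021.

\end{thebibliography}

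\end{document}
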